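# Optimal Free Energy Estimation with Fluctuation Relations on Quantum Computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jarzynski equality has been used to approximate free energy differences on quantum computers, but the resulting estimate can carry an extensive bias. We give an algorithm, based on the Crooks–Tasaki relation, that determines $\beta\Delta F$ to any accuracy $\epsilon$ along any smooth path of Hamiltonians, commuting or not. It stores the free energy increments as phases and measures only their sum. Up to a lower-order term, it uses $O((1+L)/\epsilon)$ preparations of purified thermal states, where $L$ is the thermodynamic length of the path. For an extensive $n$-qubit Hamiltonian at constant temperature this is $\tilde O(\sqrt n/\epsilon)$. The best previous bounds were $\tilde O(n^{5/4}/\epsilon)$, or $\tilde O(n/\epsilon)$ with temperatures in superposition. We prove a matching lower bound that holds even with exponentially many Hamiltonian queries. The algorithm also lowers the cost of quantum approximate counting over a set $\Omega$ from the $3/4$ power of $\log|\Omega|$ to its square root.

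***Introduction.–*** Fluctuation relations express equilibrium free energies through the statistics of work [1,2]. Bassman *et al.* [3] turned this connection into a quantum algorithm. They sample minimally entangled typical thermal states (METTS) [4], drive each one, and insert the change in its mean energy, called the pseudo-work, into the Jarzynski equality. They proved that the result bounds $\Delta F$ from above for adiabatic driving, and observed the same numerically for faster driving. Their method does not converge to $\Delta F$ in general.

Convergent methods pass through a sequence of intermediate thermal states. For a classical system with configuration space $\Omega$, annealing requires $\tilde O(\log|\Omega|/\epsilon^2)$ samples [5,6]. Quantum annealing algorithms improve the dependence on $\epsilon$ [7]. The best general bound we know, due to Cornelissen and Hamoudi, is $\tilde O(\log^{3/4}|\Omega|/\epsilon)$ reflections about coherent Gibbs states [8]. They identify $\sqrt{\log|\Omega|}/\epsilon$ as the natural target. Further progress has been made on volume estimation [9], which we do not consider.

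For quantum Hamiltonians, fluctuation theorems have been used to prepare thermal states [10], and thermodynamic integration has been used to estimate free energies [11]. The strongest bounds we know are those of Wang, Stilck França and Slezak [12]. For $n$ qubits they use $\tilde O(n^{5/4}/\epsilon)$ preparations of purified thermal states, or $\tilde O(n/\epsilon)$ if the temperature can be held in superposition.

Here we reduce the number of preparations to $\tilde O(\sqrt n/\epsilon)$, with every temperature chosen classically, and show that this is optimal. Two ideas are responsible. First, a Gaussian form of Bennett's acceptance ratio [13] expresses each free energy increment exactly through two numbers of order one, each encoded by a short real-time evolution. Second, the increments are never measured. Their logarithms are added as phases, and a single measurement returns the total. The conversion of probabilities into phases goes back to Ref. [14]. It was also used in Ref. [8], where each factor is then measured separately. All proofs not given in the text are in the Supplemental Information (SI).

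***Theoretical Background and Framework.–*** Let $H(\lambda)$, $0\le\lambda\le1$, be a continuously differentiable path of finite-dimensional Hamiltonians, and let $B\ge2$ be a known bound on $\beta\|\partial_\lambda H\|$. Write $\rho_\lambda=e^{-\beta H(\lambda)}/Z_\lambda$. We want $\beta\Delta F=-\ln(Z_1/Z_0)$ to additive error $\epsilon\le1$. The notation $\tilde O$ hides polylogarithmic factors.

The estimate $\Delta\tilde F$ of Ref. [3] is in fact an upper bound for every protocol (SI Section I), but it can be far from $\Delta F$. Take $H(\lambda)=\lambda\sum_{i=1}^n\sigma_i^y$. The METTS at $\lambda=0$ are $z$- or $x$-basis product states, so every pseudo-work value vanishes at any driving speed. Thus $\Delta\tilde F=0$, whereas $\beta\Delta F=-n\ln\cosh\beta$.

We work instead with the two-measurement work of a quench from $\lambda$ to $\lambda'$. Let $|m\rangle,E_m,p_m$ be the eigenstates, energies and thermal weights at $\lambda$, and let $|m'\rangle,E_{m'},q_{m'}$ be those at $\lambda'$. Set

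$$x=\beta(E_{m'}-E_m),\qquad f=-\ln(Z_{\lambda'}/Z_\lambda).$$

The forward average $\langle\cdot\rangle_{\rm F}$ gives the pair $(m,m')$ the weight $p_m|\langle m'|m\rangle|^2$. The reverse average $\langle\cdot\rangle_{\rm R}$ gives it the weight $q_{m'}|\langle m'|m\rangle|^2$. The Crooks–Tasaki relation [2] is the identity $p_me^{-x}=q_{m'}e^{-f}$.

With $G(y)=e^{-y^2/2}$ and any real $c$, define

$$a=\langle G(x-c+\tfrac12)\rangle_{\rm F},\qquad b=\langle G(x-c-\tfrac12)\rangle_{\rm R}.$$

Since $G(y+\frac12)=e^{-y}G(y-\frac12)$, we have $a=e^{c-f}b$, that is,

$$f=c+\ln b-\ln a. \tag{1}$$

No energy needs to be resolved. The echo $\mathcal E(s)=e^{is\beta H(\lambda')}e^{-is\beta H(\lambda)}$ satisfies ${\rm Tr}\,\rho_\lambda\mathcal E(s)=\langle e^{isx}\rangle_{\rm F}$ and ${\rm Tr}\,\rho_{\lambda'}\mathcal E(s)=\langle e^{isx}\rangle_{\rm R}$, as in interferometric measurements of work [15]. Hence, for a standard normal variable $s$,

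$$a=\mathbb E_s\,e^{-is(c-1/2)}\,{\rm Tr}\,\rho_\lambda\mathcal E(s),\qquad b=\mathbb E_s\,e^{-is(c+1/2)}\,{\rm Tr}\,\rho_{\lambda'}\mathcal E(s). \tag{2}$$

Equation (1) is useful when $a$ and $b$ are of order one. This holds if $c$ is close to $f$ and the Hilbert–Schmidt distance $d(\lambda,\lambda')=\|\sqrt{\rho_\lambda}-\sqrt{\rho_{\lambda'}}\|_2$ is small. The number of quenches needed is therefore set by a thermodynamic length [16],

$$L=\int_0^1\|\partial_\lambda\sqrt{\rho_\lambda}\|_2\,d\lambda .$$

For $H(\lambda)=H_0+\lambda V$, whether or not $H_0$ and $V$ commute,

$$L\le\tfrac12\sqrt{\beta\,(\langle V\rangle_0-\langle V\rangle_1)}. \tag{3}$$

For the cooling path $H(\lambda)=\lambda H$, where $H$ has dimension $D$ and spectral width $h$, we also have

$$L\le\tfrac12\sqrt{(1+\ln D)\ln(1+\beta h)}. \tag{4}$$

Both bounds are proved in SI Section II.

We assume controlled real-time evolution and one of three forms of thermal access. In each, $\lambda$ is chosen classically.

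* **Sampling.** A call returns an independent copy of $\rho_\lambda$, for example a decorrelated METTS.
* **Preparation.** A call applies a controlled unitary, or its inverse, that prepares some purification of $\rho_\lambda$.
* **Reflection.** A call applies a controlled reflection about the thermofield double $|\psi_\lambda\rangle=(\sqrt{\rho_\lambda}\otimes1)\sum_i|i,i\rangle$. One copy of $|\psi_0\rangle$ is supplied.

***Algorithm.–*** The first stage finds points $0=\lambda_0<\dots<\lambda_\ell=1$ and offsets $c_k$ such that $\ell\le1+200L$ and every step has $a_k,b_k\ge\frac12$ (SI Section IV). It does not need to know $L$. By Eq. (1),

$$\beta\Delta F=\sum_{k=0}^{\ell-1}c_k+\Theta,\qquad \Theta=\sum_{k=0}^{\ell-1}(\ln b_k-\ln a_k). \tag{5}$$

If the terms of $\Theta$ are measured separately, each needs standard deviation $\epsilon/\sqrt\ell$, which leads to the cost $\ell^{3/2}/\epsilon$ of Ref. [8]. Instead, we apply the phase $a_k^{-it}$ or $b_k^{it}$ to a probe qubit. This takes $O(|t|+\log\frac1\eta)$ calls at error $\eta$ and leaves the purified state intact (SI Section III). The product of these phases is $e^{it\Theta}$, so $t=O(1/\epsilon)$ suffices however large $\ell$ is.

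> **Algorithm 1.** Free energy difference from accumulated phases.
>
> **Input:** $H(\lambda)$, $\beta$, $B$, $\epsilon$. **Output:** an estimate of $\beta\Delta F$.
>
> 1. Construct the points $\lambda_k$ and the offsets $c_k$.
> 2. Prepare $J=\lceil\log_2(76\ell/\epsilon)\rceil$ probe qubits in $|+\rangle$.
> 3. For $k=\ell,\dots,0$:
>    * Prepare the purified state at $\lambda_k$, or move the single copy there.
>    * For $j=0,\dots,J-1$, set $t=2^j/\ell$. Controlled on probe $j$, apply $b_{k-1}^{it}$ if $k>0$ and $a_k^{-it}$ if $k<\ell$.
> 4. Apply the inverse Fourier transform to the probes and measure an angle $\theta\in(-\pi,\pi]$.
> 5. Return $\sum_kc_k+\ell\theta$.

With sampling access, steps 2–4 are replaced by Hadamard tests of Eq. (2). That version needs one ancilla qubit and no purification.

***Results.–*** Our main result is the following (SI Section V).

**Theorem 1.** *With preparation or reflection access, with probability at least $2/3$, Algorithm 1 returns $\beta\Delta F$ to within $\epsilon$ using*

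$$O\big((1+L)(\epsilon^{-1}+\log^4B)\big)$$

*calls. With sampling access, $O\big((1+L)^2\epsilon^{-2}+(1+L)\log^3B\big)$ calls suffice. In each case the same bound holds for the number of controlled echoes, all of which have $|s|=O(\sqrt{\log(B/\epsilon)})$.*

*If $H(\lambda)=H_0+\lambda V$ with $[H_0,V]=0$, as in cooling an arbitrary quantum Hamiltonian, the echoes of Algorithm 1 take $\tilde O((1+L+\beta\alpha)/\epsilon)$ queries in total to a block encoding of $V$ with normalization $\alpha$.*

For the $N$-spin transverse field Ising path of Ref. [3], $V=\frac12h_x\sum_i\sigma_i^x$. Equation (3) gives $L\le\frac12\sqrt{\beta|h_x|N}$ for every value of the exchange coupling.

The table compares Theorem 1 with earlier bounds. Its first four rows use the setting of Ref. [12]: an $n$-qubit Hamiltonian with $0\le H\le O(n)$, normalization $\alpha=O(n)$, and constant $\beta$.

| Resource | Previous | This work |
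|---|---|---|
| Preparations, classical temperature | $\tilde O(n^{5/4}/\epsilon)$ [12] | $\tilde O(\sqrt n/\epsilon)$ |
| Preparations, superposed temperature allowed | $\tilde O(n/\epsilon)$ [12] | $\tilde O(\sqrt n/\epsilon)$ |
| Block-encoding queries, classical temperature | $\tilde O(n^{5/4}/\epsilon)$ [12] | $\tilde O(n/\epsilon)$ |
| Gates, spin chains | $\tilde O(n^2/\epsilon)$ [12] | $\tilde O(n^{3/2}/\epsilon)$ |
| Quantum walk steps, classical counting | $\tilde O\big(\log^{3/4}\lvert\Omega\rvert/(\epsilon\sqrt\delta)\big)$ [8] | $\tilde O\big(\log^{1/2}\lvert\Omega\rvert/(\epsilon\sqrt\delta)\big)$ |

The fourth row assumes $\tilde O(n)$ gates per preparation, as for the chains treated in Ref. [12]. Each echo then also takes $\tilde O(n)$ gates [17]. In the last row, $\delta$ is a lower bound on the spectral gaps of reversible Markov chains for the Gibbs distributions. For the Ising and coloring problems of Ref. [8] on $n$ vertices, the cost falls from $\tilde O(n^{5/4}/\epsilon)$ to $\tilde O(n/\epsilon)$.

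The number of thermal calls cannot be improved in general (SI Section VI).

**Theorem 2.** *Let $n$ be sufficiently large and $2^{-n/8}\le\epsilon\le1/25$. There is a family of black-box diagonal Hamiltonians on $9n$ qubits, with $0\le\beta H\le7n$, that has the following property. Suppose an algorithm estimates $\ln{\rm Tr}\,e^{-\beta H}$ to within $\epsilon$ with probability at least $2/3$, using at most $2^{n/3}$ Hamiltonian queries and thermal calls in total. Then it needs $\Omega(\sqrt n/\epsilon)$ preparations of, or reflections about, the thermofield doubles of $H(\lambda)=\lambda H$, even if $\lambda$ may be in superposition. If it only receives copies of these states, at classically chosen $\lambda$, it needs $\Omega(n/\epsilon^2)$ of them.*

These paths have $L=O(\sqrt n)$ and $B=7n$. Theorem 1 is therefore optimal in the worst case up to a constant factor for sampling access, and also for the other two models when $\epsilon\le1/\log^4n$. Its block-encoding count matches the $\Omega(\alpha\beta/\epsilon)$ bound of Ref. [12] up to logarithms.

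Earlier lower bounds include $\Omega(1/\epsilon)$ reflections [18] and tight bounds for classical energy samples [6]. A square-root bound for reflections was recently announced in Ref. [19]. Theorem 2 also covers state preparation and allows direct queries to the Hamiltonian, as Ref. [20] does for a different thermal estimation task.

***Conclusion.–*** Acceptance ratios, accumulated as phases, give free energy differences to any accuracy at a cost proportional to thermodynamic length, and this cost is optimal in the worst case. Unlike the method of Ref. [3], ours uses thermal access along the whole path. Some such access is unavoidable: in Theorem 2 the state at $\lambda=0$ is free to prepare, so an algorithm limited to it needs more than $2^{n/3}$ queries. Our bounds count thermal calls, and the cost of one call depends on the system. The coherent version needs deep circuits, and we report no numerical or hardware tests. Whether locality permits fewer calls than Theorem 2 requires remains open.

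---

## Supplemental Information

### I. The pseudo-work estimate is always an upper bound

Inequalities of this kind are known for work defined by expectation values [21], and we claim no novelty for this one. We include it because Ref. [3] left the nonadiabatic case unproved.

Let $\rho_0=\sum_ir_i|\phi_i\rangle\langle\phi_i|$ and let $U$ be any unitary. Put $\tilde W_i=\langle\phi_i|U^\dagger H(1)U-H(0)|\phi_i\rangle$ and $e^{-\beta\Delta\tilde F}=\sum_ir_ie^{-\beta\tilde W_i}$. Define the distribution $\tilde r_i=r_ie^{-\beta(\tilde W_i-\Delta\tilde F)}$ and the state $\sigma=\sum_i\tilde r_i|\phi_i\rangle\langle\phi_i|$. In terms of the relative entropy $\mathcal D$,

$$\mathcal D(\tilde r\|r)=\beta\Delta\tilde F-\beta\sum_i\tilde r_i\tilde W_i,$$

$$\mathcal D(U\sigma U^\dagger\|\rho_1)-\mathcal D(\sigma\|\rho_0)=\beta\sum_i\tilde r_i\tilde W_i-\beta\Delta F .$$

Monotonicity under the channel $i\mapsto|\phi_i\rangle\langle\phi_i|$ gives $\mathcal D(\tilde r\|r)\ge\mathcal D(\sigma\|\rho_0)$. Adding the two identities therefore gives $\Delta\tilde F\ge\Delta F$.

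### II. Bounds on the length

Let $X=\partial_\lambda\ln\rho_\lambda=-\beta(\partial_\lambda H-\langle\partial_\lambda H\rangle_\lambda)$. Duhamel's formula gives $\partial_\lambda\sqrt\rho=\frac12\int_0^1\rho^{u/2}X\rho^{(1-u)/2}du$. By convexity of the squared norm,

$$\|\partial_\lambda\sqrt\rho\|_2^2\le\tfrac14g(\lambda),\qquad g=\int_0^1{\rm Tr}(\rho^uX\rho^{1-u}X)\,du .$$

For eigenvalues $p,p'$ of $\rho$ we have $p^up'^{1-u}\le up+(1-u)p'$. Hence $g\le{\rm Tr}\,\rho X^2\le B^2$, and

$$d(\lambda,\lambda')\le\tfrac B2|\lambda-\lambda'|,\qquad L\le\tfrac B2. \tag{S1}$$

On a linear path, Duhamel's formula also gives $g=-\beta\,\partial_\lambda\langle V\rangle_\lambda$. Equation (3) follows from $L\le\frac12(\int g)^{1/2}$.

For cooling, shift the ground energy to zero, which does not change $L$. Put $v(\lambda)=\beta\langle H\rangle_\lambda\in[0,\beta h]$. Then $g=-v'$ and $\int v=\ln(Z_0/Z_1)\le\ln D$. The Cauchy–Schwarz inequality gives

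$$4L^2\le\int_0^1(1+v)\,d\lambda\int_0^1\frac{-v'}{1+v}\,d\lambda\le(1+\ln D)\ln(1+\beta h).$$

### III. Turning an average into a phase

We use two published results.

* **Signal processing [22].** Let a complex polynomial $P$ of degree $m$ satisfy $|P|\le1$ on the unit circle. For any unitary $U$, the operator $P(U)$ is the $\langle0|\cdot|0\rangle$ block of a circuit with one ancilla qubit and $m$ controlled uses of $U$.
* **State transfer [23].** If $|\langle\psi|\psi'\rangle|^2\ge\frac12$, then $O(\log\frac1\eta)$ controlled reflections about the two states take $|\psi\rangle$ to within $\eta$ of $|\psi'\rangle$, up to a global phase.

**Lemma 1.** *Let $\mathcal O$ be a Hermitian unitary, $|\Psi\rangle$ a unit vector, $R=2|\Psi\rangle\langle\Psi|-1$, and $a=\langle\Psi|\mathcal O|\Psi\rangle$. For real $t$ and $0<\eta\le\frac12$, there is a circuit, independent of $a$, with $O(|t|+\log\frac1\eta)$ controlled uses of $R$ and $\mathcal O$, that maps $|0\rangle|\Psi\rangle$ to within $\eta$ of $a^{it}|0\rangle|\Psi\rangle$ whenever $a\ge\frac12$. The same holds for the phase $(\frac{3+a}4)^{it}$, with no condition on $a$.*

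*Proof.* We build a bounded polynomial by windowing a Taylor series, in the manner of Ref. [24]. Set $\xi=\eta^2/6$ and $T(y)=\sum_{j<r}\binom{it}{j}(y-1)^j$. Comparing coefficients with those of $(1-z)^{-|t|}$ gives $\sum_{j\ge0}|\binom{it}j|(7/8)^j\le8^{|t|}$. Hence

$$|T(y)-y^{it}|\le(6/7)^r8^{|t|}\ \text{ on }[\tfrac14,1],\qquad |T(y)|\le(16/7)^r8^{|t|}\ \text{ on }[-1,1].$$

Choose $r=O(|t|+\log\frac1\xi)$ so that the first bound is at most $\xi$.

Let $w(y)$ be the probability of at least $11m/16$ successes in $m$ independent trials with success probability $(1+y)/2$. This is a polynomial of degree at most $m$, with values in $[0,1]$ on $[-1,1]$. By Hoeffding's inequality, $w\le e^{-m/128}$ on $[-1,\frac14]$ and $w\ge1-e^{-m/128}$ on $[\frac12,1]$. Choose $m=O(|t|+\log\frac1\xi)$ so that $e^{-m/128}\le\xi(7/16)^r8^{-|t|}$. Then $p=Tw/(1+\xi)$ satisfies $|p|\le1$ on $[-1,1]$ and $|p(y)-y^{it}|\le3\xi$ on $[\frac12,1]$.

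Now put $U=R\mathcal O$. We have $(U+U^\dagger)|\Psi\rangle=(R+1)\mathcal O|\Psi\rangle=2a|\Psi\rangle$. With $\nu=\deg p$, apply signal processing to $P(z)=z^\nu p(\frac{z+z^{-1}}2)$ and then apply $U^{-\nu}$. The output has amplitude $p(a)$ on $|0\rangle|\Psi\rangle$. Its squared distance from the target is $2-2\,{\rm Re}[p(a)a^{-it}]\le6\xi=\eta^2$.

For the last claim, use $p(\frac{3+y}4)$ in place of $p(y)$. ∎

Controlling this circuit on a qubit in $|+\rangle$ transfers the phase to that qubit. With the second form and $t=1$, a $\sigma^y$ measurement of the qubit has mean $\sin\ln\frac{3+a}4$. The derivative of this function is bounded below on $[-1,1]$. Thus $O(\log^2\frac1\eta)$ uses of $R$ and $\mathcal O$ estimate $a$ to any fixed accuracy and return $|\Psi\rangle$, with total error $\eta$. We call this a *coarse estimate*.

**Encoding the averages.** Let $|\psi\rangle$ purify $\rho$. Let $\mu$ be a finitely supported distribution and $U_s$ unitaries on the system. Take

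$$|\Psi\rangle=|+\rangle\sum_s\sqrt{\mu(s)}|s\rangle|\psi\rangle,\qquad \mathcal O=|0\rangle\langle1|\otimes\sum_s|s\rangle\langle s|\otimes U_s+{\rm h.c.}$$

Then $\langle\Psi|\mathcal O|\Psi\rangle={\rm Re}\,\mathbb E_s{\rm Tr}\,\rho U_s$. The reflection $R$ costs one reflection call or two preparation calls. This covers Eq. (2), as well as the real and imaginary parts of $\langle e^{isx}\rangle_{\rm F}$ at fixed $s$.

With sampling access, draw $s$ classically and perform a Hadamard test. The outcome is $\pm1$ with the same mean, so a coarse estimate takes $O(\log\frac1\eta)$ samples.

**Discretizing the Gaussian.** Set $\zeta=\epsilon/(2000B)$ and $s_*=\sqrt{2\ln(8/\zeta)}$. Let $Y$ be any known bound on $|x-c|+\frac12$. Replace $s$ by zero if $|s|>s_*$, and otherwise round it toward zero on a grid of spacing $\zeta/(2Y)$. For $|y|\le Y$, this changes $\mathbb E_se^{isy}$ by at most $\zeta/2+4e^{-s_*^2/2}=\zeta$. The encoded values $\tilde a,\tilde b$ are therefore within $\zeta$ of $a,b$. The time register has $O(\log(Y/\zeta))$ qubits. Algorithm 1 is run with these encoded values.

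### IV. Constructing the schedule

**Concentration of work.** Write $d=d(\lambda,\lambda')$. Taking matrix elements between the two eigenbases gives

$$d^2=\sum_{m,m'}|\langle m'|m\rangle|^2(\sqrt{p_m}-\sqrt{q_{m'}})^2=\big\langle(1-e^{-(x-f)/2})^2\big\rangle_{\rm F}=\big\langle(1-e^{(x-f)/2})^2\big\rangle_{\rm R}.$$

For all real $u$ we have $\min(2,|u|)\le4|1-e^{-u/2}|$. By Cauchy–Schwarz, $\langle\min(2,|x-f|)\rangle\le4d$ in both ensembles. Since $0\le G\le1$ and $|G'|\le1$, it follows that

$$|\langle e^{isx}\rangle_{\rm F}-e^{isf}|\le4d\quad(|s|\le1),\qquad a,b\ge e^{-1/8}-|f-c|-4d. \tag{S2}$$

**Testing a pair $(\lambda,\lambda')$.** Step (b) is a standard phase refinement [25].

(a) With reflection access only, estimate $|\langle\psi_\lambda|\psi_{\lambda'}\rangle|^2$ to within $0.1$, taking $\mathcal O$ to be the reflection about $|\psi_{\lambda'}\rangle$. Reject if the estimate is below $0.8$. Otherwise the squared overlap is at least $0.7$, so the copy can be moved to $\lambda'$ and back.

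(b) Start with $c=0$. For $s=2^{-j}$, with $j=\lceil\log_2B\rceil,\dots,0$, obtain an estimate $\hat\chi$ of $\langle e^{isx}\rangle_{\rm F}$ to within $0.03$, and replace $c$ by $c+s^{-1}\arg(\hat\chi e^{-isc})$.

(c) Estimate $\tilde a$ and $\tilde b$ to within $0.05$. Accept, and record $c$, if both estimates are at least $0.7$.

Assume for now that every coarse estimate meets its accuracy. An accepted pair then has $a,b,\tilde a,\tilde b>\frac12$.

Conversely, every pair with $d\le0.01$ is accepted. It passes (a) because $\langle\psi_\lambda|\psi_{\lambda'}\rangle=1-d^2/2$. In (b), the bound $|f|\le B$ gives $|s(f-c)|\le1$ initially. Whenever this inequality holds, Eq. (S2) gives $|\hat\chi-e^{isf}|\le0.07$, so the update yields $|s(f-c)|\le\arcsin0.07<0.08$. The inequality thus survives the doubling of $s$, and at the end $|f-c|<0.08$. Equation (S2) now gives $a,b>0.76$, so the pair passes (c).

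**Choosing the next point.** We use an adaptive search, as in Refs. [5,7]. From $\lambda_k$, test $\lambda'=\min(1,\lambda_k+2^i/(100B))$ for $i=0,1,\dots$, until $\lambda'=1$ is accepted or some point is rejected. The first test accepts, by Eq. (S1). If $\lambda'=1$ is accepted, set $\lambda_{k+1}=1$ and stop.

Otherwise, bisect between the last accepted point and the rejected one. Keep an accepted lower end and a rejected upper end until they are at most $1/(100B)$ apart. Let $\lambda_{k+1}$ be the lower end.

The upper end is at distance more than $0.01$ from $\lambda_k$, because it was rejected. It is within distance $0.005$ of $\lambda_{k+1}$, by Eq. (S1). Every step but the last therefore covers length more than $0.005$, and

$$\ell\le1+200L\le101B. \tag{S3}$$

Every point tested from $\lambda_k$ also satisfies

$$\lambda'-\lambda_k\le2(\lambda_{k+1}-\lambda_k). \tag{S4}$$

**Cost and failure probability.** Each step has $O(\log B)$ tests, and each test has $O(\log B)$ coarse estimates. Abort if the number of steps exceeds $101B$. There are then at most ${\rm poly}(B)$ estimates and transfers. Their errors add, so a suitable $\eta=1/{\rm poly}(B)$ makes the total error at most $0.05$. The stage uses $O(\ell\log^4B)$ calls, or $O(\ell\log^3B)$ samples.

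### V. Proof of Theorem 1

Suppose the first stage succeeds. Let $\tilde\Theta$ be the sum $\Theta$ in Eq. (5) with $\tilde a_k,\tilde b_k$ in place of $a_k,b_k$. All these numbers lie in $[\frac12,1]$, so

$$|\tilde\Theta-\Theta|\le4\ell\zeta<\epsilon/4,\qquad|\tilde\Theta|\le\ell\ln2 .$$

**Preparation and reflection access.** With exact subroutines, step 3 leaves probe $j$ in the state $(|0\rangle+e^{i2^j\tilde\Theta/\ell}|1\rangle)/\sqrt2$. Preparations and transfers are not controlled on the probes, so their global phases play no role.

The inverse Fourier transform returns the angle $\tilde\Theta/\ell$ to within $2\pi\cdot6/2^J$ with probability at least $0.9$ (Ref. [26], Theorem 11). Since $2^J\ge76\ell/\epsilon$, this error is at most $\epsilon/(2\ell)$. There is no ambiguity modulo $2\pi$, because $\ln2+\frac12<\pi$. Hence $|\ell\theta-\Theta|<\epsilon$.

Step 3 contains $2\ell J$ phase circuits and at most $\ell$ transfers. Give each the error $\eta=1/(300\ell J)$. This changes any outcome probability by at most $0.02$, so the overall success probability is at least $0.83$.

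Since $\sum_{j<J}2^j/\ell\le152/\epsilon$, Lemma 1 bounds the number of calls and echoes for each quench by

$$O\big(\epsilon^{-1}+J\log(\ell J)\big)=O(\epsilon^{-1}+\log^2B).$$

Here we used $\log(\ell J)=O(J)$, $J=O(\log B+\log\frac1\epsilon)$ and $\log^2\frac1\epsilon=O(\frac1\epsilon)$. Summing over quenches, adding the first stage, and using Eq. (S3) proves the bound.

**Sampling access.** Estimate each $\tilde a_k$ and $\tilde b_k$ by the mean of $M=\lceil400\ell/\epsilon^2\rceil$ fresh Hadamard tests. Each mean has variance at most $1/M$. To each, apply the function that equals $\ln y$ for $y\ge\frac12$ and follows its tangent line below $\frac12$. This function is 2-Lipschitz and has a 4-Lipschitz derivative. Each estimated logarithm thus has variance at most $4/M$ and bias at most $2/M$.

The signed sum of the $2\ell$ independent estimates has variance at most $\epsilon^2/50$ and bias at most $\epsilon^2/100$. By Chebyshev's inequality, it is within $0.51\epsilon$ of $\tilde\Theta$ with probability at least $0.92$. The cost is $2\ell M=O(\ell^2/\epsilon^2)$ samples.

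**Block-encoding queries.** If $[H_0,V]=0$, the echo is $e^{is\beta(\lambda'-\lambda)V}$. Evolution for time $t$ to error $\eta$ takes $O(\alpha|t|+\log\frac1\eta)$ block-encoding queries [24]. Applying this to each bit of the time register, one echo costs $\tilde O(1+\beta\alpha|\lambda'-\lambda|)$ queries. Step $k$ uses $\tilde O(1/\epsilon)$ echoes over both stages, and all of them obey Eq. (S4). Summing over $k$ gives $\tilde O((\ell+\beta\alpha)/\epsilon)$. ∎

**Application to counting.** Let $H:\Omega\to\{0,\dots,h\}$ have at least one zero, and take $\beta=\ln(|\Omega|/\epsilon)$. Then ${\rm Tr}\,e^{-\beta H}$ is within relative error $\epsilon$ of the number of zeros. On the cooling path $Z_0=|\Omega|$, and Eq. (4) gives $L=\tilde O(\sqrt{\log|\Omega|})$.

The thermofield double is equivalent, under CNOT gates, to the coherent encoding of the Gibbs distribution. A reflection about that encoding takes $O(\delta^{-1/2}\log\frac1\eta)$ quantum walk steps at error $\eta$ [27]. Theorem 1 with reflection access then gives the last row of the table.

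### VI. Proof of Theorem 2

The idea is to tilt the degeneracies of the energy levels slightly. We then show that this is invisible to Hamiltonian queries and barely visible in the thermal states.

Put $K=2^n$ and $[N]=\{1,\dots,N\}$. For a set $S\subseteq[K^8]$, write $|S\rangle=|S|^{-1/2}\sum_{y\in S}|y,y\rangle$. For a unit vector $|\phi\rangle$ orthogonal to a blank state $|\bot\rangle$, define

$$\mathcal P_\phi=1-(|\bot\rangle-|\phi\rangle)(\langle\bot|-\langle\phi|).$$

This unitary exchanges the two states, and $\|\mathcal P_\phi-\mathcal P_{\phi'}\|\le3\|\phi-\phi'\|$. Two uses of it give the reflection about $|\phi\rangle$. It therefore suffices to treat the preparation oracle $\mathcal P_{\psi_\lambda}$.

The following lemma is a version of the Laurent polynomial argument of Aaronson, Kothari, Kretschmer and Thaler [28].

**Lemma 2.** *Suppose an algorithm makes $T$ controlled queries to $\mathcal P_S$ and to a membership oracle for $S$, where $S$ is a uniformly random $k$-element subset of $[K^6]$. For $K^4/4\le k\le4K^4$, its acceptance probability differs from that at $k=K^4$ by at most $1024\,T^2/K$.*

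*Proof.* Put $u=\sqrt k$. The acceptance probability is a polynomial of degree at most $4T$ in the membership bits and at most $4T$ in $1/u$. Averaging a product of $r$ distinct bits gives a polynomial of degree $r$ in $u^2$. The averaged probability therefore has the form

$$A(u)=A_0+A_+(u/K^3)+A_-(K/u),$$

where $A_\pm$ are real polynomials of degree at most $8T$ that vanish at zero. Moreover, $0\le A(\sqrt k)\le1$ for all $k\in[K^6]$.

Let $M$ be the larger of the maxima of $|A_+|$ and $|A_-|$ on $[0,1]$, and let $\gamma=128T^2/K$. By Markov's inequality for polynomials, moving the argument by at most $1/K$ within $[0,1]$ changes $A_\pm$ by at most $\gamma M$. In particular, $|A_\pm|\le\gamma M$ on $[0,1/K]$.

For $K^4\le k\le K^6$, comparing $A(\sqrt k)$ with $A(K^2)$ gives $|A_+(\sqrt k/K^3)|\le1+3\gamma M$. For $K^2\le k\le K^4$, the same comparison gives $|A_-(K/\sqrt k)|\le1+3\gamma M$. Each of these two sets of arguments covers $[1/K,1]$ with gaps smaller than $1/K$. Hence $M\le1+4\gamma M$.

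If $\gamma\le\frac18$, then $M\le2$. For the stated range of $k$, both arguments are within $1/K$ of their values at $k=K^4$, so the difference is at most $2\gamma M\le4\gamma$. If $\gamma>\frac18$, the claimed bound $8\gamma$ is trivial. ∎

**The instances.** Let $z\in\{0,1\}^n$ have Hamming weight $|z|$, and let $y\in[K^8]$. Given sets $S_0,\dots,S_n\subseteq[K^6]$, define

$$\beta H|z,y\rangle=\big(|z|+8\ln K\cdot\mathbf 1[y\notin S_{|z|}]\big)|z,y\rangle .$$

A Hamiltonian query is any unitary that acts on an ancilla in a way determined by the diagonal entry at $(z,y)$. This includes evolution for arbitrary times and the standard block encoding. Each such query costs at most two membership queries to each $S_j$.

Write $p(\mu)=1/(1+e^\mu)$ and $p_*=p(\frac12)$. An instance of *type* $\kappa\in[0,1]$ has independent, uniformly random sets of sizes

$$|S_j|=\lceil K^4e^{\kappa(j/n-p_*)}\rceil\in[K^4/4,\,4K^4].$$

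We compare type $0$ with type $\kappa_1=25\epsilon$.

**The two types have different answers.** Define $M_\lambda(\kappa)=\mathbb E\,e^{\kappa(j/n-p_*)}\in[1/e,e]$, where $j$ is binomial with parameters $n$ and $p(\lambda)$. Then

$$\ln{\rm Tr}\,e^{-\beta H}=\ln\big[K^4(1+e^{-1})^n\big]+\ln M_1(\kappa)+O(1/K).$$

For $n\ge100$ we have $\partial_\kappa\ln M_1=p(1-\kappa/n)-p_*<-0.1$. The two answers thus differ by at least $2.5\epsilon-O(1/K)$, which exceeds $2\epsilon$ for large $n$.

**Model states.** Let $|\chi\rangle$ be the uniform state $|S\rangle$ of the fixed set $[K^8]\setminus[K^6]$. For any nonempty sets $S_j$ and any $\kappa'\in[0,1]$, define the unit vector

$$|\Phi^{\kappa'}_\lambda\rangle\propto\sum_ze^{-\lambda|z|/2}|z,z\rangle\Big(K^{2-4\lambda}|\chi\rangle+e^{\kappa'(|z|/n-p_*)/2}|S_{|z|}\rangle\Big).$$

For an instance of type $\kappa$, the thermofield double has the same form with $\kappa'=\kappa$, up to two changes. The set sizes are rounded, and $|\chi\rangle$ is replaced by $K^{-4}\sum_{y\notin S_{|z|}}|y,y\rangle$. Both changes have relative size $O(1/K)$. Hence $\|\psi_\lambda-\Phi_\lambda^\kappa\|=O(1/K)$, uniformly in $\lambda$.

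The coefficients of $\Phi^{\kappa'}_\lambda$ do not depend on the sets. One controlled call to each $\mathcal P_{S_j}$ therefore prepares $(|\bot\rangle-|\Phi_\lambda^{\kappa'}\rangle)/\sqrt2$, and two calls to each implement $\mathcal P_{\Phi_\lambda^{\kappa'}}$. This remains true when $\lambda$ is in superposition.

The vectors $|z,z\rangle|\chi\rangle$ and $|z,z\rangle|S_{|z|}\rangle$ are orthonormal. In this basis the squared amplitudes of $\Phi_\lambda^{\kappa'}$ form an exponential family in $\kappa'$. Its statistic $Q$ equals $|z|/n-p_*$ on the $S$ branch and $0$ on the $\chi$ branch. Therefore $\|\partial_{\kappa'}\Phi_\lambda^{\kappa'}\|^2=\frac14{\rm Var}\,Q$.

Let $r$ be the probability of the $S$ branch. On that branch, $|z|$ is binomial with parameters $n$ and $p(\lambda-\kappa'/n)$. The odds are $r/(1-r)=M_\lambda(\kappa')K^{8\lambda-4}$, so $r(1-r)\le e\,2^{-8n|\lambda-1/2|}$. The law of total variance and $|p'|\le\frac14$ give

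$${\rm Var}\,Q\le\frac1{4n}+\frac e{16}\,2^{-8n|\lambda-1/2|}\Big(|\lambda-\tfrac12|+\frac1n\Big)^2=O(1/n).$$

Integrating over $\kappa'$ yields

$$\|\Phi_\lambda^{\kappa_1}-\Phi_\lambda^0\|=O(\epsilon/\sqrt n)\quad\text{for all }\lambda. \tag{S5}$$

**The hybrid argument.** Run the algorithm, which makes $T\le2^{n/3}$ queries in total, with sets of type $\kappa$ and with thermal calls answered by $\Phi_\lambda^{\kappa'}$. Let $\pi(\kappa,\kappa')$ be the probability that its output is within $\epsilon$ of the answer for type $0$.

Replacing true states by model states changes probabilities by $O(T/K)$. Correctness of the algorithm therefore gives

$$\pi(0,0)\ge\tfrac23-o(1),\qquad\pi(\kappa_1,\kappa_1)\le\tfrac13+o(1).$$

Now change the sizes of the $n+1$ sets one at a time, keeping $\kappa'=0$. Lemma 2 gives $|\pi(0,0)-\pi(\kappa_1,0)|=O(nT^2/K)=o(1)$. Thus, for large $n$,

$$\pi(\kappa_1,0)-\pi(\kappa_1,\kappa_1)\ge\tfrac14 .$$

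These last two experiments use the same sets and the same Hamiltonian oracle. By Eq. (S5), their preparation oracles differ by $O(\epsilon/\sqrt n)$ in operator norm. The number of preparation calls must therefore be $\Omega(\sqrt n/\epsilon)$.

If the algorithm only receives copies, fix the sets and track the root fidelity between the two experiments. Operations common to both cannot lower it. By Eq. (S5), each copy multiplies it by at least $1-O(\epsilon^2/n)$. This holds for adaptive choices of $\lambda$, because root fidelity is additive over the values of a classical register. A gap of $\frac14$ in outcome probabilities then requires $\Omega(n/\epsilon^2)$ copies. ∎
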